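\documentclass{amsart}
\usepackage{amssymb}
\def\S{\mathbb{S}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\L{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[$F$-stability and index]{$F$-stability and index of \\ Lagrangian self-shrinkers of \\ the complex Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every $n\geq2$, we prove that the Lagrangian planes are the only $F$-stable orientable Lagrangian self-shrinkers properly immersed in $\C^n$. As a consequence, apart from the planes and the cylinder $\S^1\times\R^{n-1}$, every orientable Lagrangian self-shrinker has small perturbations of lower entropy. The method also shows that a compact minimal Lagrangian submanifold of $\C\P^n$ has index at least $n$, and that index $n$ forces it to cover the Clifford torus.
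\end{abstract}

\maketitle

\section{Introduction}
Self-shrinkers model the singularities of the mean curvature flow. They are the critical points of the Gaussian volume, whose second variation indicates which singularities should disappear under a perturbation. Translations and dilations decrease this functional, and a self-shrinker is called {\em $F$-stable} when they account for all of its instability. Colding and Minicozzi [CM1] introduced this notion and proved that the sphere and the hyperplane are the only $F$-stable embedded self-shrinking hypersurfaces with polynomial volume growth. They deduced that the entropy of such a hypersurface can be lowered unless it is a generalized cylinder.

Their proof starts from the fact that the first eigenfunction of a scalar operator does not change sign. This is not available in higher codimension, where the classification is open. The second variation was computed in [ALW], [AS] and [LL]. Andrews, Li and Wei [ALW] treated the compact minimal submanifolds of spheres and the self-shrinkers with parallel principal normal, and Colding and Minicozzi [CM2] bounded the entropy of a compact $F$-stable surface in terms of its genus. In the Lagrangian case, Lee and Lue [LL] proved that the compact examples of Anciaux are unstable, and Li and Zhang [LZ] proved the same for all compact Lagrangian self-shrinkers with first Betti number at least $2$. Hamiltonian variations were studied in [LZ], [Y] and [ELS]. Very recently, the orientable $F$-stable Lagrangian surfaces of $\C^2$ have been classified in [S].

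Here we solve the orientable Lagrangian case in all dimensions. The self-shrinkers are only assumed to be properly immersed, with no condition on their curvature or their Betti numbers. The main results are:

\begin{quote}
{\em For $n\geq2$, the Lagrangian planes are the only $F$-stable orientable Lagrangian self-shrinkers of $\C^n$.}
\end{quote}
\begin{quote}
{\em Every orientable Lagrangian self-shrinker of $\C^n$ other than $\R^n$ and $\S^1\times\R^{n-1}$ has arbitrarily small perturbations of lower entropy.}
\end{quote}
\begin{quote}
{\em A compact minimal Lagrangian submanifold of $\C\P^n$ has index at least $n$. The Clifford torus is the only embedded one of index $n$.}
\end{quote}
As in [CM1], stability refers to all normal variations, so the perturbations need not be Lagrangian. For $n=2$ the third statement is due to Urbano [U1], [U2].

The proof uses the same splitting as Urbano's work [U2] on surfaces of $\C\P^2$. He splits the Jacobi operator by the Hodge decomposition, and studies the pieces by means of maps into a sphere and of the eigenfunctions and Killing fields given by the unitary group. Our map is the Lagrangian phase $\Sigma\rightarrow\S^1$, and we use it to test the exact piece. We cannot balance it by a M\"obius transformation, since that raises its energy. Instead we estimate its center of mass by testing the coclosed piece with the unitary Killing fields, in a variant of the averaging of Lawson and Simons [LS]. The two tests give opposite inequalities with the same constant.

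\section{Preliminaries}
Let $(\,,)$ be the Hermitian product of $\C^n$, linear in the first variable, $\langle\,,\rangle=\re(\,,)$ the Euclidean metric and $J$ the multiplication by $i$. By a {\em Lagrangian self-shrinker} we mean a proper Lagrangian immersion $\Phi:\Sigma\rightarrow\C^n$ of a connected $n$-manifold without boundary such that
\[
H=-\Phi^{\perp}.
\]
Here $H$ is the trace of the second fundamental form $\sigma$, and $\top$, $\perp$ denote tangent and normal components. A self-shrinker is proper if and only if it is complete and has polynomial volume growth ([DX], [CZ]). The basic examples are the products $\S^1\times\dots\times\S^1\times\R^{n-k}$ of $k$ unit circles and a Lagrangian plane.

Unless a measure is written, integrals and $L^2$-norms $\|\cdot\|$ refer to the {\em probability} measure on $\Sigma$ proportional to $e^{-|\Phi|^2/2}dv$. The adjoint of $d$ is then given on $1$-forms by $\delta\alpha=-\operatorname{div}\alpha^{\sharp}+\alpha(\Phi^{\top})$, and we write $\L=-\delta d$ on functions. The cut-off functions $\eta(|\Phi|/R)$ have compact support and bounded gradient, so we may integrate by parts whenever all terms are bounded by polynomials in $|\Phi|$. We put
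\[
h=\int_\Sigma|H|^2 .
\]
{\em If $h=0$, then $\Phi$ is an embedding onto a Lagrangian plane through the origin.} Indeed, in this case the Hessian of $|\Phi|^2/2$ is the metric, so $\Sigma$ is isometric to $\R^n$ by [T], and the Gauss equation gives $\sigma=0$.

For a unit vector $e\in\C^n$, the function $z=(\Phi,e)$ satisfies $\L z=-z$. An orthonormal tangent basis $e_1,\dots,e_n$ is a unitary basis of $\C^n$, and hence $|\nabla z|^2=\sum_j|(e_j,e)|^2=1$. So $\L|z|^2=2-2|z|^2$, and
\begin{equation}\label{z}
\int_\Sigma z=0,\qquad\int_\Sigma|z|^2=1 .
\end{equation}
If $A$ is a Hermitian matrix and $F_A=\langle A\Phi,\Phi\rangle$, diagonalizing $A$ we get
\begin{equation}\label{FA}
\L F_A=-2(F_A-\tr A),\qquad\int_\Sigma F_A=\tr A,\qquad\int_\Sigma|A\Phi|^2=\tr A^2 .
\end{equation}

We identify a normal field $\xi$ with the $1$-form $\alpha(v)=\langle J\xi,v\rangle$. For $y\in\C^n$, the field $y^{\perp}$ corresponds to $d\ell_y$, where $\ell_y=\langle Jy,\Phi\rangle$. The field $(A\Phi)^{\perp}$ corresponds to $\alpha_A(v)=\langle JA\Phi,v\rangle$. As $JA$ is skew-symmetric, $\operatorname{div}\alpha_A^{\sharp}=\langle JA\Phi,H\rangle$, and therefore
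\begin{equation}\label{alpha}
d\alpha_A(v,v')=2\langle JAv,v'\rangle,\qquad\delta\alpha_A=\langle JA\Phi,\Phi\rangle=0 .
\end{equation}
In particular $\lambda=\alpha_I$, which corresponds to $\Phi^{\perp}$, is closed and coclosed. Moreover $\lambda^{\sharp}=J\Phi^{\perp}$ and $\|\lambda\|^2=h$.

If $\Sigma$ is oriented, its {\em phase} is the function $f=\det_{\C}(e_1,\dots,e_n)$, computed on positive orthonormal bases. Locally $f=e^{i\theta}$ with $H=J\nabla\theta$ (see [HL]), and so
\begin{equation}\label{phase}
|f|=1,\qquad df=if\lambda,\qquad\L f=-|H|^2f .
\end{equation}

The self-shrinkers are the critical points, at $(y,t)=(0,1)$, of
\[
F_{y,t}(\Phi)=(2\pi t)^{-n/2}\int_\Sigma e^{-|\Phi-y|^2/2t}\,dv,\qquad y\in\C^n,\ t>0 .
\]
The index form, on compactly supported normal fields, is
\[
Q(\xi)=\int_\Sigma\left(|\nabla^{\perp}\xi|^2-|\langle\sigma,\xi\rangle|^2-|\xi|^2\right).
\]
Let $X=J\xi$. The Gauss equation and the symmetry of the cubic form $\langle\sigma(\cdot,\cdot),J\cdot\rangle$ give $(\operatorname{Ric}+\frac12\nabla^2|\Phi|^2)(X,X)=|\xi|^2-|\langle\sigma,\xi\rangle|^2$. So the weighted Bochner formula yields (compare [O], [LZ], [Y])
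\begin{equation}\label{Q}
Q(\alpha)=\int_\Sigma\left(|d\alpha|^2+(\delta\alpha)^2-2|\alpha|^2\right),
\end{equation}
where $|d\alpha|^2=\sum_{i<j}d\alpha(e_i,e_j)^2$. We call $\alpha$ {\em admissible} if $\alpha$, $d\alpha$ and $\delta\alpha$ are bounded by polynomials in $|\Phi|$, and we define $Q$ on such forms by \eqref{Q}. The forms $d\ell_y$ and $\alpha_A$ are admissible, and the bilinear form of $Q$ satisfies
\begin{equation}\label{eig}
Q(\alpha,\lambda)=-2\int_\Sigma\langle\alpha,\lambda\rangle,\qquad Q(\alpha,d\ell_y)=-\int_\Sigma\langle\alpha,d\ell_y\rangle .
\end{equation}

With this notation, the second variation formula ([ALW], [AS], [LL]) for a compactly supported $\xi\equiv\alpha$ reads
\begin{equation}\label{second}
\frac{d^2}{ds^2}\Big|_{s=0}F_{sy,1+s\tau}(\Phi+s\xi)=F_{0,1}(\Phi)\,Q\left(\alpha-d\ell_y-\frac{\tau}{2}\lambda\right).
\end{equation}
The self-shrinker is {\em $F$-stable} if for each such $\xi$ there are $y$ and $\tau$ which make \eqref{second} nonnegative. Let $P_0$ and $P_1$ be the $L^2$-projections onto the spaces $\R\lambda$ and $\{d\ell_y\,|\,y\in\C^n\}$, which are orthogonal because $\delta\lambda=0$. Maximizing \eqref{second} in $y$ and $\tau$ with the help of \eqref{eig}, we find that {\em $\Phi$ is $F$-stable if and only if}
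\begin{equation}\label{stable}
Q(\alpha)+2\|P_0\alpha\|^2+\|P_1\alpha\|^2\geq0
\end{equation}
{\em for every compactly supported $\alpha$.} Using the cut-off functions, \eqref{stable} then holds for every admissible $\alpha$. Note that $P_1\alpha=0$ when $\delta\alpha=0$.

\section{Proof of the results}
Let $\Theta$ be the Hermitian matrix determined by
\[
\tr(A\Theta)=\int_\Sigma\langle A\Phi,\Phi^{\perp}\rangle=\int_\Sigma\langle\alpha_A,\lambda\rangle
\]
for every Hermitian $A$. Its trace is $h$. For a unit vector $e$ and any $a\in\C^n$, let $A(a,e)$ be the Hermitian matrix $v\mapsto\frac12\big((v,e)a+(v,a)e\big)$. Then $\tr(A(a,e)\Theta)=\langle\Theta e,a\rangle$. Taking $a=e$, and writing $z=(\Phi,e)$ and $w=(\Phi^{\perp},e)$, we get
\begin{equation}\label{zw}
\langle\Theta e,e\rangle=\int_\Sigma\re(z\bar w).
\end{equation}

\begin{proposition}\label{trace}
Let $\Phi:\Sigma\rightarrow\C^n$ be a Lagrangian self-shrinker, $e$ a unit vector, $a_1,\dots,a_{2n}$ a real orthonormal basis of $\C^n$ and $\alpha_k=\alpha_{A(a_k,e)}$. Then
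\[
\sum_{k=1}^{2n}Q(\alpha_k)=-2\langle\Theta e,e\rangle .
\]
\end{proposition}
{\it Proof:\/} For $v,v'\in\C^n$ we have
\[
2\langle JA(a,e)v,v'\rangle=\big\langle a,\,i(e,v')v-i(e,v)v'\big\rangle ,
\]
and hence
\begin{equation}\label{sum}
4\sum_k\langle JA(a_k,e)v,v'\rangle^2=\big|(e,v')v-(e,v)v'\big|^2 .
\end{equation}
Let $e_1,\dots,e_n$ be an orthonormal tangent basis. Since it is unitary, \eqref{alpha} and \eqref{sum} give
\[
\sum_k|d\alpha_k|^2=\sum_{i<j}\left(|(e,e_i)|^2+|(e,e_j)|^2\right)=n-1 .
\]
Now take $v=\Phi$ and $v'=e_j$ in \eqref{sum} and sum over $j$:
\[
4\sum_k|\alpha_k|^2=|\Phi|^2+n|z|^2-2\re\Big(z\sum_j(e,e_j)(\Phi,e_j)\Big).
\]
The real and imaginary parts of $(\Phi,e_j)$ are the coordinates of $\Phi^{\top}$ in the basis $e_j$ and of $\Phi^{\perp}$ in the basis $Je_j$. So $\sum_j\overline{(\Phi,e_j)}\,e_j=\Phi-2\Phi^{\perp}$, and the inner sum above equals $\bar z-2\bar w$. Therefore
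\[
4\sum_k|\alpha_k|^2=|\Phi|^2+(n-2)|z|^2+4\re(z\bar w).
\]
By \eqref{z}, \eqref{FA} and \eqref{zw}, it follows that $2\sum_k\|\alpha_k\|^2=n-1+2\langle\Theta e,e\rangle$. As $\delta\alpha_k=0$, the result follows from \eqref{Q}.\hfill q.e.d.

\begin{proposition}\label{cons}
Let $\Phi:\Sigma\rightarrow\C^n$ be an $F$-stable Lagrangian self-shrinker with $h>0$. Then
\begin{enumerate}
\item The largest eigenvalue of $\Theta$ is at least $h$.
\item If $u:\Sigma\rightarrow\C$ is smooth, has mean zero and $u,\nabla u\in L^2$, then $\|u\|\leq\|\nabla u\|$. Equality implies $\L u=-u$.
\item If $n\geq2$, there is no unit vector $e$ such that $z=(\Phi,e)$ satisfies $|z|=1$ and $\Phi^{\perp}=ze$ everywhere.
\end{enumerate}
\end{proposition}
{\it Proof:\/} Let $\rho$ be the largest eigenvalue of $\Theta$, which is positive because $\tr\Theta=h$, and let $e$ be a corresponding unit eigenvector. The forms $\alpha_k$ of Proposition \ref{trace} satisfy $P_1\alpha_k=0$ and
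\[
\sum_k\|P_0\alpha_k\|^2=\frac1h\sum_k\langle\Theta e,a_k\rangle^2=\frac{\rho^2}{h}.
\]
Adding the inequalities \eqref{stable} for these forms, we get $-2\rho+2\rho^2/h\geq0$. This gives (1).

Let $u$ be real with compact support. Then $P_0du=0$ and $\|P_1du\|\leq\|du\|$, so \eqref{Q} and \eqref{stable} imply
\[
\|\L u\|^2\geq\|du\|^2=-\int_\Sigma u\,\L u .
\]
Since $\Sigma$ is complete, $\L$ is essentially self-adjoint on compactly supported functions (see [G], Chapter 11), and the inequality holds on the whole domain of its closure. Hence the spectrum of $-\L$ does not meet the interval $(0,1)$. The kernel consists of the constants, and (2) follows from the spectral theorem.

Finally, suppose that $n\geq2$ and that a vector $e$ as in (3) exists. Choose a unit vector $e'$ with $(e,e')=0$. By \eqref{z}, the real or the imaginary part of $(\Phi,e')$ is not identically zero; call it $u$. The field $\lambda^{\sharp}=ize$ has length one and $du(\lambda^{\sharp})=0$. So the admissible form $\alpha=u\lambda$ satisfies
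\[
\delta\alpha=0,\qquad|d\alpha|=|du|,\qquad\int_\Sigma\langle\alpha,\lambda\rangle=\int_\Sigma u=0 .
\]
Thus $P_0\alpha=P_1\alpha=0$. But $\L u=-u$ gives $Q(\alpha)=\|du\|^2-2\|u\|^2=-\|u\|^2<0$, which contradicts \eqref{stable}.\hfill q.e.d.

\begin{theorem}\label{main}
Let $\Phi:\Sigma\rightarrow\C^n$ be an orientable Lagrangian self-shrinker. Then $\Phi$ is $F$-stable if and only if it is an embedding and either $\Phi(\Sigma)$ is a Lagrangian plane, or $n=1$ and $\Phi(\Sigma)$ is the unit circle.
\end{theorem}
{\it Proof:\/} On a plane $Q(\xi)=\|\nabla\xi\|^2-\|\xi\|^2$, and \eqref{stable} is the Gaussian Poincar\'e inequality. On the unit circle $Q(u\lambda)=\|u'\|^2-2\|u\|^2$, and \eqref{stable} follows from the Fourier expansion of $u$.

Conversely, let $\Phi$ be $F$-stable and not a plane, so that $h>0$. Let $f$ be its phase and $m=\int_\Sigma f$. Applying Proposition \ref{cons}(2) to $f-m$ and using \eqref{phase}, we obtain
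\begin{equation}\label{lower}
1-|m|^2\leq h .
\end{equation}

We now prove the opposite inequality. Let $e$ be a unit eigenvector of $\Theta$ for its largest eigenvalue $\rho$, and let $z=(\Phi,e)$, $w=(\Phi^{\perp},e)$. Extend the metric of $\Sigma$ complex bilinearly. Then $\langle\nabla z,\nabla\bar z\rangle=1$ and, by \eqref{phase},
\[
\langle\nabla f,\nabla\bar z\rangle=if\,d\bar z(J\Phi^{\perp})=f\bar w .
\]
Since $\L\bar z=-\bar z$, an integration by parts gives
\[
\int_\Sigma fz\bar z=\int_\Sigma\langle\nabla(fz),\nabla\bar z\rangle=m+\int_\Sigma fz\bar w ,
\]
that is, $m=\int_\Sigma fz\,(\bar z-\bar w)$. Now $\|fz\|=1$ by \eqref{z}, and $|w|\leq|H|$. The Cauchy--Schwarz inequality, \eqref{zw} and Proposition \ref{cons}(1) yield
\begin{equation}\label{upper}
|m|^2\leq\|z-w\|^2=1-2\rho+\|w\|^2\leq1-2\rho+h\leq1-h .
\end{equation}

Hence all the inequalities in \eqref{lower} and \eqref{upper} are equalities. Equality in \eqref{lower} implies $\L f=m-f$, which by \eqref{phase} means
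\[
(1-|H|^2)f=m .
\]
If $m\neq0$, then $f$ takes only the values $\pm m/|m|$. So it is constant and $\lambda=0$, contrary to $h>0$. Therefore $m=0$ and $|H|=1$. The equalities in \eqref{upper} now say that $z=w$ and $|w|=|\Phi^{\perp}|$. Thus $\Phi^{\perp}=ze$ and $|z|=1$, and Proposition \ref{cons}(3) forces $n=1$.

In that case $\Phi$ is a covering of the unit circle with a finite number $k$ of sheets. The first positive eigenvalue of $-\L$ is $1/k^2$, and Proposition \ref{cons}(2) gives $k=1$.\hfill q.e.d.

\medskip

Proposition \ref{trace} also bounds from below the number of unstable directions, whether or not $\Sigma$ is orientable. Consider the quadratic form $q(A)=Q(\alpha_A)$ on the space of Hermitian matrices, endowed with the inner product $\tr(AB)$.

\begin{theorem}\label{index}
Let $\Phi:\Sigma\rightarrow\C^n$ be a Lagrangian self-shrinker. Then $q$ has at least $h$ negative eigenvalues, counted with multiplicity. If it has exactly $h$, then in suitable unitary coordinates $\Phi=(z_1,\dots,z_n)$ satisfies
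\[
|z_1|=\dots=|z_h|=1,\qquad\Phi^{\perp}=(z_1,\dots,z_h,0,\dots,0).
\]
\end{theorem}
{\it Proof:\/} Let $\varepsilon_1,\dots,\varepsilon_n$ be a unitary basis. An orthonormal basis of the Hermitian matrices is formed by the $A(\varepsilon_j,\varepsilon_j)$ together with $\sqrt2A(\varepsilon_j,\varepsilon_l)$ and $\sqrt2A(i\varepsilon_j,\varepsilon_l)$, $j<l$. Moreover $A(\varepsilon_l,\varepsilon_j)=A(\varepsilon_j,\varepsilon_l)$ and $A(i\varepsilon_l,\varepsilon_j)=-A(i\varepsilon_j,\varepsilon_l)$. So, adding the identities of Proposition \ref{trace} for $e=\varepsilon_1,\dots,\varepsilon_n$, we get
\[
\tr q=-2h .
\]
On the other hand $|\alpha_A|=|(A\Phi)^{\perp}|$, and \eqref{FA} gives
\begin{equation}\label{norm}
q(A)+2\tr A^2=\int_\Sigma\left(|d\alpha_A|^2+2|(A\Phi)^{\top}|^2\right)\geq0 .
\end{equation}
Thus no eigenvalue of $q$ is smaller than $-2$, and at least $h$ of them are negative.

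Suppose that exactly $h$ are negative. Then all of these equal $-2$. By \eqref{alpha} and \eqref{norm}, their $h$-dimensional eigenspace $\mathcal A$ consists precisely of the Hermitian matrices $A$ which preserve every tangent space and for which $A\Phi$ is normal. These matrices also preserve the normal spaces.

For $A\in\mathcal A$, the field $X_A=JA\Phi$ is tangent and parallel, because $\nabla_vX_A=(JAv)^{\top}=0$. So for $A,B\in\mathcal A$ we have $0=[X_A,X_B]=(AB-BA)\Phi$. Applying \eqref{FA} to the Hermitian matrix $i(AB-BA)$, we conclude that $AB=BA$. Then $AB$ is Hermitian and belongs to $\mathcal A$. Being a commutative algebra of Hermitian matrices, $\mathcal A$ is spanned by nonzero, mutually orthogonal projections $\Pi_1,\dots,\Pi_h$.

Let $\Pi$ be their sum. As $\Pi\Phi$ is normal, $\langle\Phi^{\perp},\Pi\Phi\rangle=|\Pi\Phi|^2$, and so
\[
\int_\Sigma|\Phi^{\perp}-\Pi\Phi|^2=h-\operatorname{rank}\Pi\leq0 .
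\]
Hence $\Phi^{\perp}=\Pi\Phi$ and each $\Pi_j$ has rank one. Choose unitary coordinates in which $\Pi_j$ is the projection onto the $j$-th axis. Then $\nabla|z_j|^2=2(\Pi_j\Phi)^{\top}=0$, and $|z_j|=1$ by \eqref{z}.\hfill q.e.d.

\begin{corollary}\label{nonor}
A nonorientable $F$-stable Lagrangian self-shrinker satisfies $h<1$.
\end{corollary}
{\it Proof:\/} By \eqref{stable}, $q(A)\geq0$ whenever $\tr(A\Theta)=0$. So $q$ has at most one negative eigenvalue, and Theorem \ref{index} gives $h\leq1$. Since $n\geq2$, the equality case is excluded by Proposition \ref{cons}(3).\hfill q.e.d.

\begin{remark}
Orientability enters the proof of Theorem \ref{main} only through the existence of the phase. We do not classify the nonorientable $F$-stable self-shrinkers. In particular our argument does not exclude the self-shrinking M\"obius band of Lee and Wang [LW], whose stability is discussed in [S].
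\end{remark}

\section{Perturbations which decrease the entropy.}
The {\em entropy} of a proper immersion is $\mathcal E(\Phi)=\sup_{y,t}F_{y,t}(\Phi)$. Colding and Minicozzi ([CM1], Theorem 0.15) showed how to pass from $F$-instability to a decrease of the entropy. We reproduce their argument, since we need it for immersions of higher codimension.

\begin{theorem}
Let $\Phi:\Sigma\rightarrow\C^n$ be an orientable Lagrangian self-shrinker which is not congruent to the standard embedding of $\R^n$ or of $\S^1\times\R^{n-1}$. Then there is a normal field $\xi$, bounded together with each of its derivatives, such that $\mathcal E(\Phi+s\xi)<\mathcal E(\Phi)$ for all small $s\neq0$. If $\Phi$ does not split off a line, $\xi$ can be taken with compact support.
\end{theorem}
{\it Proof:\/} Suppose that $y^{\perp}=0$ for some $y\neq0$. Then $y$ is a parallel gradient field, and $\Phi$ is the product of an immersion $\Phi'$ and the line $\R y$. The function $\ell_y$ is constant and has mean zero, so $\Phi'$ is an orientable Lagrangian self-shrinker of $(\C y)^{\perp}$. Taking the product with a line does not change the entropy. Repeating this step, we may assume that $y^{\perp}\not\equiv0$ for all $y\neq0$, that $n\geq1$, and that $\Phi$ is not the embedded unit circle.

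Then $h>0$, and by Theorem \ref{main} there is a compactly supported $\xi$ for which \eqref{second} is negative for all $y$ and $\tau$. Put $G(y,t,s)=F_{y,t}(\Phi+s\xi)$ and $G_0=G(0,1,0)\leq\mathcal E(\Phi)$. By \eqref{eig} and \eqref{second}, $(0,1,0)$ is a critical point of $G$ with negative definite Hessian. So there is a compact ball $U\subset\C^n\times(0,\infty)$ centered at $(0,1)$ such that $\max_UG(\cdot,\cdot,s)<G_0$ for small $s\neq0$, and $G(\cdot,\cdot,0)\leq G_0-2\epsilon$ on $\partial U$ for some $\epsilon>0$.

Huisken's monotonicity formula [Hu], applied to the flow generated by $\Phi$, says that
\[
F_{y,t}(\Phi)\leq F_{y/r,\,1+(t-1)/r^2}(\Phi),\qquad r\geq1 .
\]
The parameters on the right tend to $(0,1)$ as $r\rightarrow\infty$. Hence $G(\cdot,\cdot,0)\leq G_0-2\epsilon$ outside $U$.

It remains to show that $G(\cdot,\cdot,s)\leq G_0-\epsilon$ outside $U$ for small $s$. Otherwise there are $s_k\rightarrow0$ and $(y_k,t_k)\notin U$ with $G(y_k,t_k,s_k)>G_0-\epsilon$. Suppose that, along a subsequence, $(y_k,t_k)$ converges in $\C^n\times(0,\infty)$, or $t_k\rightarrow\infty$, or $|y_k|\rightarrow\infty$. As $\xi$ has compact support, $G(y_k,t_k,s_k)-G(y_k,t_k,0)$ then tends to $0$, which is impossible.

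So we may assume that $t_k\rightarrow0$ and $y_k\rightarrow y$. Let $p$ be the number of points of $\Phi^{-1}(y)$. Near $y$, the immersions $\Phi+s_k\xi$ consist of $p$ smoothly converging sheets. Each sheet contributes at most $1+o(1)$ to $G(y_k,t_k,s_k)$, and the rest of $\Sigma$ contributes $o(1)$. Thus
\[
\limsup_kG(y_k,t_k,s_k)\leq p=\lim_{t\rightarrow0}F_{y,t}(\Phi)\leq G_0-2\epsilon,
\]
which is again a contradiction.\hfill q.e.d.

\section{Minimal Lagrangian submanifolds of $\C\P^n$ with least index.}
Let $\C\P^n$ carry the Fubini--Study metric of holomorphic sectional curvature $4$, and put $N=n+1$. Let $\psi:M\rightarrow\C\P^n$ be a minimal Lagrangian immersion of a compact connected manifold. By a theorem of Oh [O], the second variation of its volume, written on $1$-forms, is
\[
Q_M(\beta)=\int_M\left(|d\beta|^2+(\delta\beta)^2-2N|\beta|^2\right)dv,
\]
where $\delta$ is now the usual codifferential. We denote its index by $\Ind(M)$.

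The {\em Clifford torus} is $T^n=\{[z]\in\C\P^n\,|\,|z_1|=\dots=|z_N|\}$. Its characters are the monomials $z^k$ with $k$ in the root lattice
\[
\mathsf A_n=\{k\in\Z^N\,|\,k_1+\dots+k_N=0\},
\]
and $z^k$ is an eigenfunction of the Laplacian with eigenvalue $N|k|^2$. The finite coverings of $T^n$ are the flat tori $T_\Lambda$ whose lattice of characters $\Lambda$ contains $\mathsf A_n$ with finite index. As $T_\Lambda$ has a basis of $n$ parallel $1$-forms,
\begin{equation}\label{lattice}
\Ind(T_\Lambda)=n\cdot\#\{k\in\Lambda\,|\,|k|^2<2\}.
\end{equation}
In particular $\Ind(T^n)=n$.

\begin{theorem}\label{cpn}
Let $\psi:M\rightarrow\C\P^n$ be a minimal Lagrangian immersion of a compact connected manifold. Then $\Ind(M)\geq n$. Equality holds if and only if $\psi$ is congruent to a covering $T_\Lambda\rightarrow T^n$ such that $|k|^2\geq2$ for every nonzero $k\in\Lambda$. If $\psi$ is an embedding, or if $n\leq6$, equality holds only for the Clifford torus itself.
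\end{theorem}
{\it Proof:\/} Consider the circle bundle
\[
\Sigma=\{(p,x)\in M\times\C^N\,|\,|x|^2=N,\ [x]=\psi(p)\},
\]
with projection $\pi:\Sigma\rightarrow M$, and let $\Phi(p,x)=x$. Then $\Phi$ is Lagrangian in $\C^N$ and minimal in the sphere of radius $\sqrt N$. So $H=-\Phi$, and $\Phi$ is a self-shrinker with constant Gaussian weight and $h=N$. The vertical field $\lambda^{\sharp}=J\Phi$ is parallel. Hence $\Sigma$ is locally the Riemannian product of a line and of $M$ with its metric multiplied by $N$.

Let $A$ be Hermitian with $\tr A=0$. The form $\alpha_A$ is invariant under the circle action and $\alpha_A(J\Phi)=F_A$. Therefore
\[
\alpha_A=\pi^*\beta_A+\frac1NF_A\,\lambda
\]
for a $1$-form $\beta_A$ on $M$ which depends linearly on $A$. By \eqref{FA}, $F_A\lambda$ lies in the eigenspace of the Hodge Laplacian for the eigenvalue $2$, which is the kernel of $Q$. So
\[
q(A)=Q(\pi^*\beta_A)=c\,Q_M(\beta_A)
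\]
for a constant $c>0$. The traceless matrices form a hyperplane, and hence $q$ has at most $\Ind(M)+1$ negative eigenvalues. By Theorem \ref{index} it has at least $N$. This proves that $\Ind(M)\geq n$.

If $\Ind(M)=n$, then $q$ has exactly $N$ negative eigenvalues, and Theorem \ref{index} gives unitary coordinates with $|z_1|=\dots=|z_N|=1$ on $\Sigma$. So $\psi$ is a covering of $T^n$, and \eqref{lattice} gives the stated condition on $\Lambda$, as well as its converse.

If $\psi$ is an embedding, then $\Lambda=\mathsf A_n$. Finally, the square of the covering radius of $\mathsf A_n$ is $a(N-a)/N$, where $a$ is the integer part of $N/2$ ([CS], Chapter 4). For $n\leq6$ this number is less than $2$. Every coset of $\mathsf A_n$ in $\Lambda$ then contains a vector with $|k|^2<2$, and again $\Lambda=\mathsf A_n$.\hfill q.e.d.

\begin{remark}
The bound $n\leq6$ is sharp. The root lattice $\mathsf E_7$ contains $\mathsf A_7$ with index $2$, and it defines a double covering of the Clifford torus of $\C\P^7$ which has index $7$.
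\end{remark}

\begin{remark}
By Theorem \ref{cpn}, $\Ind(M)\geq n+1$ whenever $M$ is not a torus, and in particular when it is nonorientable. For $n=2$ this is the lower bound of [U2], Corollary 3.6.
\end{remark}

\end{document}
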